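\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Rp}{\R^{3\times3}_+}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
\newcommand{\Wr}{W^{\mathrm{rel}}}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Sym}{\mathrm{Sym}^+}

\title{The large-body limit in large-strain magnetoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{magnetoelasticity, Eulerian-Lagrangian energies, $\Gamma$-convergence, relaxation, magnetic domains}
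\subjclass[2020]{49J45; 74F15; 74N15}

\begin{document}

\begin{abstract}
We determine the $\Gamma$-limit of Brown's three-dimensional magnetoelastic energy as the exchange constant vanishes, for isotropic magnetostriction of arbitrary size. Nothing is linearized: deformations are orientation-preserving and almost everywhere injective, and the stray field is generated in the deformed configuration. For a class of elastic laws of Ogden type, we obtain the limiting energy explicitly at all strains. For general isotropic laws with a nondegenerate natural state and suitable growth, the same formula holds below an energy threshold and leads to a constrained theory which is independent of the elastic law. In contrast with the rigid and the geometrically linear theories, for positive magnetostriction there is a region of macroscopic states where optimal domain patterns must carry magnetic charge. We compute their excess magnetostatic energy exactly.
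\end{abstract}
\maketitle

\section{Introduction}

This paper concerns magnetoelastic bodies which are much larger than their magnetic domains. Starting from the theory of Brown \cite{brown}, we compute the effective energy of such bodies at large strains.

We adopt the formulation of Bresciani, Davoli and Kru\v z\'ik \cite{bdk}. A state consists of a deformation $y\colon\Omega\to\R^3$ and of a magnetization $m\colon\Omega^y\to\Sp$, defined on the deformed configuration $\Omega^y$. Its energy is
\begin{equation}\label{eq:E}
E_\alpha(y,m):=\int_\Omega W(\nabla y,m\circ y)\dd x+\alpha\int_{\Omega^y}|\nabla m|^2\dd\xi+\frac{\mu_0}{2}\int_{\R^3}|\nabla\zeta_m|^2\dd\xi,
\end{equation}
where $\alpha,\mu_0>0$ and $\Delta\zeta_m=\operatorname{div}(\chi_{\Omega^y}m)$ in $\R^3$. The three terms are the elastic, the exchange and the magnetostatic energy. We consider isotropic magnetostriction, described by
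\begin{equation}\label{eq:W}
W(F,m):=\Phi\big(\Lambda(m\otimes m)^{-1}F\big),\qquad \Lambda(Q):=(1+\kappa)^{-1/6}(I+\kappa Q)^{1/2}.
\end{equation}
Here, $\Phi$ is the elastic law and $\kappa\in(-1,\infty)\setminus\{0\}$. The spontaneous stretch $\Lambda(m\otimes m)$ preserves volume. It elongates the material along $m$ if $\kappa>0$ and shortens it if $\kappa<0$. This form of coupling is used, for instance, in \cite{akm}.

For fixed $\alpha>0$, the existence theory is well developed \cite{bhm,bresciani,bdk,ds,ksz}. It rests on the strong compactness of magnetizations provided by the exchange energy. However, dilating the body by a factor $L$ amounts to replacing $\alpha$ with $\alpha/L^2$. For large bodies this compactness is lost. Magnetizations and deformation gradients oscillate together, and the observed magnetostriction is an average over fine domain patterns. One would like to know which averages can occur, and at which energy cost.

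For rigid bodies, the answer was given by DeSimone \cite{desimone}; see also \cite{tartar}. For geometrically linear magnetoelasticity with high anisotropy, DeSimone and James \cite{dj} derived a constrained theory. Under a compatibility condition on the energy wells, the macroscopic states fill the convex hull of the wells. In both theories, the domain patterns can be arranged so that they cost no magnetostatic energy beyond that of the average magnetization.

Less is known at large strains. Energy-minimizing laminates were constructed in \cite{jk}, a two-dimensional problem without exchange energy was solved in \cite{dd98}, and relaxation in terms of Young measures was studied in \cite{pedregal}. The explicit relaxation for nematic elastomers by DeSimone and Dolzmann \cite{dd02} concerns densities like \eqref{eq:W}, but it involves no stray field and does not keep track of the average of $m$. The relaxation result in \cite{mo} retains a gradient energy for the director, while the limits in \cite{akm,cddr,gkkt} are set at small strains. Macroscopic large-strain theories, such as the one in \cite{silhavy}, postulate their energy density. To our knowledge, the limit of \eqref{eq:E} as $\alpha\to0^+$ has not been identified for any three-dimensional magnetostrictive model at large strains.

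Our first result identifies this limit. We state it informally here; the assumptions are listed before Theorem \ref{thm:main}.

\begin{theorem}[Large-body limit]\label{thm:intro1}
Let $\Phi$ be isotropic, and let it satisfy suitable growth conditions and a convexity condition of Ogden type. Then, as $\alpha\to0^+$, the functionals $E_\alpha$ $\Gamma$-converge to
\begin{equation}\label{eq:E0}
E_0(y,m):=\int_\Omega \Wr(\nabla y,m\circ y)\dd x+\frac{\mu_0}{2}\int_{\R^3}|\nabla\zeta_m|^2\dd\xi,\qquad |m|\le1,
\end{equation}
where
\begin{equation}\label{eq:Wrel}
\Wr(F,m):=\min_{Q,\,\eta}\Big\{\Phi\big(\Lambda(Q)^{-1}F\big)+\frac{\mu_0}{2}\,\eta\det F\Big\}.
\end{equation}
The minimum is taken over all symmetric matrices $Q$ and all numbers $\eta$ such that
\begin{equation}\label{eq:K}
I+\kappa Q>0,\qquad \det(I+\kappa Q)=1+\kappa,\qquad 0\le\eta\le1-|m|^2,\qquad m\otimes m\le(1+\kappa\eta)\,Q.
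\end{equation}
\end{theorem}

The matrix $\Lambda(Q)$ is the macroscopic stretch produced by a domain pattern, and $\eta$ is the variance of its stray field. The minimization in $Q$ can be carried out in closed form (Remark \ref{rem:closed}). The theorem also holds for incompressible materials (Remark \ref{rem:variants}).

Our second result requires no convexity. It combines Theorems \ref{thm:local} and \ref{thm:constrained}. We set
\begin{equation}\label{eq:QF}
Q_F:=\kappa^{-1}\big((1+\kappa)^{1/3}FF^\top-I\big).
\end{equation}

\begin{theorem}[General laws and constrained theory]\label{thm:intro2}
Let $\Phi$ be any isotropic law with a nondegenerate natural state which satisfies the growth conditions of Theorem \ref{thm:intro1}. Then the $\Gamma$-limit equals $E_0$ at all states whose relaxed energy density lies below a positive threshold. If $\Phi$ is replaced with $k\Phi$ and we subsequently let $k\to\infty$, then the limiting density $W_\infty$ is finite only for $\det F=1$, where it is given as follows.
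\begin{enumerate}
\item[(i)] For $\kappa<0$, we have $W_\infty(F,m)=0$ if $m\otimes m\le Q_F$, and $W_\infty(F,m)=+\infty$ otherwise.
\item[(ii)] For $\kappa>0$, we have
\[
W_\infty(F,m)=\frac{\mu_0}{2\kappa}\big(m\cdot Q_F^{-1}m-1\big)_+\qquad\text{if }\ m\otimes m\le\big(1+\kappa(1-|m|^2)\big)Q_F,
\]
and $W_\infty(F,m)=+\infty$ otherwise. The inverse is taken on the range of $Q_F$.
\end{enumerate}
\end{theorem}

Thus, the principle that domain patterns cost no magnetostatic energy survives at large strains for negative magnetostriction, but fails for positive magnetostriction. In the latter case, some macroscopic states can be reached without elastic energy only by means of charged domain walls. As $\kappa\to0$, the set of these states shrinks and \eqref{eq:K} reduces to the convex constraint $\operatorname{tr}Q=1$, $m\otimes m\le Q$ of the linear theory. For a clamped ellipsoid in a uniform field, we reduce the problem to a finite-dimensional one (Proposition \ref{prop:ellipsoid}). Charged walls then appear as a second rising branch of the magnetization curve (Example \ref{ex:ball}).

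The lower bound is proved in the deformed configuration. For $\kappa>0$, the elastic energy involves the product of $m$ with the gradient of the inverse deformation. By the div-curl lemma of Murat and Tartar \cite{murat}, only oscillations of the stray field can alter the weak limit of this product. The same structure underlies the use of the Lagrangian magnetic induction in \cite{silhavy}. Quantifying the defect yields the factor $1+\kappa\eta$ in \eqref{eq:K}. The main point of the upper bound is that this estimate is sharp: every triple $(m,Q,\eta)$ satisfying \eqref{eq:K} is generated by a laminate of order at most four. We insert laminates into an arbitrary deformation by composing it with volume-preserving diffeomorphisms. Volume-preserving laminates and the use of compositions go back to \cite{ms} and \cite{cd}. For general laws, we construct a minorant with the required convexity which agrees with $\Phi$ near $SO(3)$, adapting an idea from \cite{cdkm,ft}.

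Let us point out the limits of our results. Crystalline anisotropy is not included. The saturation constraint is imposed per unit deformed volume, as in \cite{bdk}. For compressible materials, this differs from the constraint per unit mass used in \cite{akm,bresciani,ds}. Finally, for general laws we do not identify the limit at large elastic strains, where \eqref{eq:Wrel} can in fact fail (Remark \ref{rem:fail}).

Section \ref{sec:prel} collects the tools that we need. Theorem \ref{thm:intro1} is proved in Section \ref{sec:limit}. Section \ref{sec:general} contains the proof of Theorem \ref{thm:intro2} and the application to ellipsoids.

\section{Preliminaries}\label{sec:prel}

We write $\Rp$ for the matrices with positive determinant and $\Sym$ for the positive definite symmetric ones. Inequalities between symmetric matrices are meant in the sense of quadratic forms, and those between vectors componentwise. Lebesgue measure is denoted by $|\cdot|$.

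Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let $p>3$. Fix a measurable set $\Gamma\subset\partial\Omega$ of positive surface measure and $\overline y\in C^0(\Gamma;\R^3)$. The admissible deformations are
\[
\Y:=\{y\in W^{1,p}(\Omega;\R^3):\ \det\nabla y>0\text{ a.e.},\ y\text{ a.e. injective},\ y=\overline y\text{ on }\Gamma\}.
\]
We use continuous representatives and set $\Omega^y:=y(\Omega)\setminus y(\partial\Omega)$. Throughout, $\gamma\colon(0,\infty)\to[0,\infty)$ is a Borel function with $\gamma(t)\to\infty$ as $t\to0^+$. The following facts are taken from \cite[Section 2 and Step 1 of the proof of Proposition 3.4]{bdk}.

\begin{proposition}[Admissible deformations]\label{prop:bdk}\leavevmode
\begin{enumerate}
\item[(i)] Each $y\in\Y$ has the Lusin properties $(N)$ and $(N^{-1})$ and satisfies the change-of-variable formula. The set $\Omega^y$ is open and consists of the points of $\R^3\setminus y(\partial\Omega)$ where the degree of $y$ is positive. Its closure is $y(\overline\Omega)$ and its boundary is the null set $y(\partial\Omega)$. Moreover, $y^{-1}\in W^{1,1}(\Omega^y;\R^3)$ and $\nabla y^{-1}=(\nabla y)^{-1}\circ y^{-1}$.
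\item[(ii)] If $(y_n)\subset\Y$ and $\|\nabla y_n\|_{L^p}+\|\gamma(\det\nabla y_n)\|_{L^1}$ is bounded, then a subsequence converges weakly in $W^{1,p}$ and uniformly to some $y\in\Y$. Along this subsequence, every compact subset of $\Omega^y$ is eventually contained in $\Omega^{y_n}$.
\end{enumerate}
\end{proposition}

Fields defined on a deformed configuration are always extended by zero. In the situation of (ii), set $F_n:=\nabla y_n\circ y_n^{-1}$ and $\rho_n:=1/\det F_n$, and define $F$ and $\rho$ from $y$ in the same way. For $\varphi\in C_c(\R^3)$, we have
\[
\int\varphi\,(\rho_n,\ \rho_nF_n,\ F_n^{-1})\dd\xi=\int_\Omega\varphi\circ y_n\,(1,\ \nabla y_n,\ \operatorname{adj}\nabla y_n)\dd x.
\]
Hence, by the weak continuity of minors,
\begin{equation}\label{eq:eulerian}
(\rho_n,\ \rho_nF_n,\ F_n^{-1})\to(\rho,\ \rho F,\ F^{-1})\quad\text{weakly-$*$ as measures}.
\end{equation}

Let $P$ be the orthogonal projection of $L^2(\R^3;\R^3)$ onto the gradient fields. Its kernel consists of the divergence-free fields, and $\nabla\zeta_m=Pm$. By the Calder\'on-Zygmund theorem, $P$ is bounded in the $L^4$ norm. We will use the div-curl lemma \cite{murat} in the following form. If $v_n\wk0$ and $b_n\wk0$ in $L^2(U;\R^3)$, with $\operatorname{curl}v_n=0$ and $\operatorname{div}b_n=0$ in the open set $U$, then $v_n\cdot b_n\to0$ in the sense of distributions.

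It is convenient to write $f_n\succeq f$ in $U$ if
\[
\liminf_{n\to\infty}\int\varphi f_n\dd\xi\ge\int\varphi f\dd\xi\qquad\text{for every nonnegative }\varphi\in C_c(U).
\]

\begin{lemma}[Countable suprema]\label{lem:sup}
Let $f_n\ge0$ be bounded in $L^1(U)$. If $f_n\succeq a_j$ in $U$ for countably many $a_j\in L^1(U)$, then $f_n\succeq\sup_ja_j$ in $U$.
\end{lemma}

\begin{proof}
Given $\varphi$, choose a subsequence which realizes the lower limit and converges weakly-$*$ to a nonnegative measure. The density of the absolutely continuous part of this measure dominates each $a_j$ almost everywhere, and hence also their supremum.
\end{proof}

\section{Large-body limit}\label{sec:limit}

\subsection{The mathematical model}

The classes of microscopic and macroscopic states are
\[
\Q:=\{(y,m):y\in\Y,\ m\in W^{1,2}(\Omega^y;\Sp)\},\qquad
\Q_0:=\{(y,m):y\in\Y,\ m\in L^\infty(\Omega^y;\R^3),\ |m|\le1\}.
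\]
We say that $(y_n,m_n)\to(y,m)$ in $\Q_0$ if $y_n\to y$ uniformly and $m_n\to m$ weakly-$*$ in $L^\infty(\R^3;\R^3)$. This convergence is metrizable and implies $m_n\wk m$ in $L^2(\R^3;\R^3)$. We define $E_\alpha$ by \eqref{eq:E}--\eqref{eq:W} on $\Q$ and by $+\infty$ on $\Q_0\setminus\Q$. For an arbitrary fixed sequence $\alpha_n\to0^+$, we denote by $E'$ and $E''$ the lower and the upper $\Gamma$-limit of $(E_{\alpha_n})$. Both are lower semicontinuous on $\Q_0$ \cite{dalmaso}.

Let $F\in\Rp$ have singular values $\lambda_1,\lambda_2,\lambda_3$ and determinant $J$. We define the strain variables $z(F)\in(0,\infty)^3$ and a concave function $\varrho$ on $(0,\infty)^3$ by
\[
\begin{aligned}
z_i(F)&:=\lambda_i^{-3}, & \varrho(z)&:=(z_1z_2z_3)^{1/3} &&\text{if }\kappa>0,\\
z_i(F)&:=(\lambda_i/J)^2, & \varrho(z)&:=(z_1z_2z_3)^{1/4} &&\text{if }\kappa<0.
\end{aligned}
\]
In both cases, $\varrho(z(F))=1/J$. Throughout the paper, $\Phi\colon\Rp\to[0,\infty)$ is continuous, satisfies $\Phi(RFR')=\Phi(F)$ for $R,R'\in SO(3)$, and has the following two properties.

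\smallskip
\noindent\textbf{(coercivity)} There exists $c_0>0$ such that, for all $F\in\Rp$,
\begin{equation}\label{eq:coercivity}
\Phi(F)\ge c_0|F|^p+c_0J|z(F)|+\gamma(J)-1/c_0.
\end{equation}
\textbf{(growth)} For every $r>0$ there exists $C_r>0$ such that, for all $F\in\Rp$,
\begin{equation}\label{eq:growth}
\Phi(SF)\le C_r(1+\Phi(F))\qquad\text{whenever }\det S=1\text{ and }|S|\le r.
\end{equation}
The next property is assumed only where explicitly stated.

\smallskip
\noindent\textbf{(convexity)} There exists a convex function $\widehat\Phi\colon(0,\infty)^3\times(0,\infty)\to\R$, symmetric and nondecreasing in its first three arguments, such that, for all $F\in\Rp$,
\begin{equation}\label{eq:convexity}
\Phi(F)=J\,\widehat\Phi(z(F),1/J).
\end{equation}

\begin{example}[Laws of Ogden type]
Condition \eqref{eq:convexity} holds for $J\sum_iz_i(F)^\beta+h(J)$ with $\beta\ge1$ and $h$ convex, and for positive combinations of such functions. For $J=1$, these are the Ogden energies with exponents at most $-3$ if $\kappa>0$, and at least $2$ if $\kappa<0$. By the Young inequality and the bound $|F|\le CJ|F^{-1}|^2$, all our assumptions hold, for $r$ large, for
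\[
\begin{aligned}
\Phi(F)&=J\textstyle\sum_i\lambda_i^{-q}+\frac{q-3}{r}(J^r-1)-3, && q>2p, &&\text{if }\kappa>0,\\
\Phi(F)&=J^{1-q}\textstyle\sum_i\lambda_i^{q}+\frac{2q-3}{r}(J^r-1)-3, && q>p, &&\text{if }\kappa<0.
\end{aligned}
\]
These laws are polyconvex, so that $E_\alpha$ has minimizers by \cite{bdk}. Lemma \ref{lem:matching} will show that \eqref{eq:convexity} imposes no restriction at all on the behaviour of $\Phi$ near a nondegenerate natural state.
\end{example}

Let $\K$ be the set of triples $(m,Q,\eta)$ satisfying \eqref{eq:K}. Suppose that $Q\ge0$ has eigenvalues $q_i$ and satisfies the first two conditions in \eqref{eq:K}. Then the numbers $\log(1+\kappa q_i)$ have the same sign and add up to $\log(1+\kappa)$. Therefore
\begin{equation}\label{eq:Qbounds}
Q\ne0,\qquad Q\le I,\qquad\text{and}\quad Q=e\otimes e\ \text{ for some }e\in\Sp\text{ if }\operatorname{rank}Q=1.
\end{equation}
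In particular, $\K$ is compact. It contains $(te,e\otimes e,0)$ for all $e\in\Sp$ and $0\le t\le1$. Hence, the minimum in \eqref{eq:Wrel} exists and $\Wr$ is lower semicontinuous. We can now state the main result of the paper.

\begin{theorem}[Large-body limit]\label{thm:main}
Assume \eqref{eq:coercivity}--\eqref{eq:convexity}. Then every sequence with $\sup_nE_{\alpha_n}(y_n,m_n)<\infty$ has a subsequence converging in $\Q_0$. Moreover, $E'=E''=E_0$ on $\Q_0$, where $E_0$ is given by \eqref{eq:E0}--\eqref{eq:K}.
\end{theorem}

\begin{remark}[Applied loads]
Let $L(y,m):=\int_\Omega f\cdot y\dd x+\int_{\partial\Omega}g\cdot y\dd\mathcal H^2+\int_{\Omega^y}h\cdot m\dd\xi$, with $f,g$ integrable and $h\in L^2(\R^3;\R^3)$. This functional is continuous on $\Q_0$ and satisfies $|L|\le C(1+\|\nabla y\|_{L^p})$. Thus, if $E_0\not\equiv+\infty$, then $\inf(E_\alpha-L)\to\min(E_0-L)$, and almost minimizers of $E_\alpha-L$ converge, up to subsequences, to minimizers of $E_0-L$.
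\end{remark}

\subsection{The relaxed density}

For $F\in\Rp$ and $Q$ symmetric with $I+\kappa Q>0$, we set
\[
X(F,Q):=\begin{cases}F^{-1}\Lambda(Q)^2F^{-\top}&\text{if }\kappa>0,\\ (\det F)^{-2}F^\top\Lambda(Q)^{-2}F&\text{if }\kappa<0.\end{cases}
\]
In both cases, $Q\mapsto X(F,Q)$ is a bijection onto $\Sym$, and $Q\le Q'$ if and only if $X(F,Q)\le X(F,Q')$. For $0\le\eta\le1-|m|^2$, we write
\[
Q_{m,\eta}:=\frac{m\otimes m}{1+\kappa\eta}.
\]
Since $\kappa>-1$, this matrix has trace at most one. Hence, $Q_{m,\eta}\le e\otimes e$ for some $e\in\Sp$.

\begin{lemma}[Convex representation]\label{lem:G}
Let $\Phi$ be any function of the form \eqref{eq:convexity}. Then there exists a convex function $G\colon\Sym\times(0,\infty)\to\R$, nondecreasing in its first argument, such that, for $F\in\Rp$ and $\rho=1/\det F$,
\begin{align}
G(X(F,Q),\rho)&=\rho\,\Phi(\Lambda(Q)^{-1}F)&&\text{if }\det\Lambda(Q)=1,\label{eq:G1}\\
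G(X(F,Q_{m,\eta}),\rho)&=\rho\min\{\Phi(\Lambda(Q)^{-1}F):(m,Q,\eta)\in\K\}&&\text{if }0\le\eta\le1-|m|^2.\label{eq:G2}
\end{align}
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{eq:tilde}
\widetilde\Phi(z,\rho):=\inf\{\widehat\Phi(z',\rho):\ z'\ge z,\ \varrho(z')\ge\rho\}.
\end{equation}
We have $\widetilde\Phi\ge\widehat\Phi$, with equality if $\varrho(z)\ge\rho$. As $\varrho$ is concave, the constraints define a convex set of triples $(z,\rho,z')$. Thus, $\widetilde\Phi$ is convex. It is also symmetric and nondecreasing in $z$.

Let $r:=3/2$ if $\kappa>0$ and $r:=1$ if $\kappa<0$. The function $\phi(x,\rho):=\widetilde\Phi(x_1^r,x_2^r,x_3^r,\rho)$ has the same three properties. Denote by $Z(X)$ the vector of the eigenvalues of $X^r$ and set $G(X,\rho):=\widetilde\Phi(Z(X),\rho)$. The diagonal of a symmetric matrix is a convex combination of permutations of its eigenvalues, so that
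\[
G(X,\rho)=\max_{R\in SO(3)}\phi\big(\operatorname{diag}(RXR^\top),\rho\big).
\]
Hence, $G$ is convex, and nondecreasing in $X$.

Computing determinants, we see that $\varrho(Z(X(F,Q)))=\rho$ if and only if $\det\Lambda(Q)=1$. In that case, $Z(X(F,Q))=z(\Lambda(Q)^{-1}F)$ up to a permutation. This gives \eqref{eq:G1}. The inequality $\le$ in \eqref{eq:G2} follows by monotonicity.

For the converse, let $X_0:=X(F,Q_{m,\eta})$ and $z^0:=Z(X_0)$. Since $Q_{m,\eta}\le e\otimes e$, we have $\varrho(z^0)\le\rho$. Moving a competitor $z'$ for $\widetilde\Phi(z^0,\rho)$ towards $z^0$, we may therefore assume $\varrho(z')=\rho$. Choose $X'\ge X_0$ with the same eigenvectors as $X_0$ and with $Z(X')=z'$. Then $X'=X(F,Q)$ for some $Q\ge Q_{m,\eta}$ with $\det\Lambda(Q)=1$. Thus, $(m,Q,\eta)\in\K$ and $\widehat\Phi(z',\rho)=\rho\,\Phi(\Lambda(Q)^{-1}F)$.
\end{proof}

\begin{remark}[Closed formula]\label{rem:closed}
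With $z^0$ as above, let $z_i^\eta:=\max\{z_i^0,\theta\}$, where $\theta>0$ is such that $\varrho(z^\eta)=\rho$. Under \eqref{eq:convexity}, we have
\[
\Wr(F,m)=\det F\min_{0\le\eta\le1-|m|^2}\Big\{\widehat\Phi(z^\eta,1/\det F)+\frac{\mu_0}{2}\eta\Big\},
\]
and $\eta=0$ is optimal if $\kappa<0$. Indeed, let $z'\ge z^0$ have the same product of components as $z^\eta$. Then $\max_i z'_i\ge\max_i z^\eta_i$, because the latter equals $\max_iz_i^0$ unless all components of $z^\eta$ coincide. Also, $\min_i z'_i\le\min_i z^\eta_i$, since otherwise $z'\ge z^\eta$ and $z'\ne z^\eta$. So $\log z^\eta$ is majorized by $\log z'$, that is, it is a convex combination of permutations of $\log z'$. As $\widehat\Phi(\cdot,\rho)$ is convex and symmetric in logarithmic variables, $z^\eta$ is optimal in \eqref{eq:tilde}.
\end{remark}

\subsection{Lower bound}

We use one elementary fact for each sign of $\kappa$. If $\kappa>0$, then
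\begin{equation}\label{eq:CS}
\beta+\kappa(t+\sigma)^2\ge\frac{\kappa\,t^2}{1+\kappa\eta}\qquad\text{whenever }t\in\R,\ \ \beta,\eta\ge0,\ \ \sigma^2\le\beta\eta.
\end{equation}
Indeed, $t^2\le(|t+\sigma|+\sqrt{\beta\eta})^2\le(\kappa^{-1}+\eta)(\kappa(t+\sigma)^2+\beta)$. If $\kappa<0$, then the function
\begin{equation}\label{eq:Psi}
\Psi(u,m):=u\cdot(I+\kappa\,m\otimes m)^{-1}u=\sup_{v\in\R^3}\big\{2u\cdot v-|v|^2+|\kappa|(m\cdot v)^2\big\}
\end{equation}
is smooth and jointly convex for $u\in\R^3$ and $|m|\le1$.

In view of Section \ref{sec:general}, we prove the lower bound in terms of a minorant $\Phi_*$ of $\Phi$. We denote by $\Wr_*$ and $E_*$ the density \eqref{eq:Wrel} and the functional \eqref{eq:E0} with $\Phi_*$ in place of $\Phi$.

\begin{proposition}[Lower bound]\label{prop:lower}
Assume \eqref{eq:coercivity}, and let $\Phi_*$ be of the form \eqref{eq:convexity} with $0\le\Phi_*\le\Phi$. If $(y_n,m_n)\to(y,m)$ in $\Q_0$ and $|m_n|=1$ a.e. in $\Omega^{y_n}$, then
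\[
\liminf_{n\to\infty}\Big\{\int_\Omega W(\nabla y_n,m_n\circ y_n)\dd x+\frac{\mu_0}{2}\|Pm_n\|_{L^2}^2\Big\}\ge E_*(y,m).
\]
In particular, $E'\ge E_*$.
\end{proposition}

\begin{proof}
We may assume that the lower limit is a finite limit. By \eqref{eq:coercivity}, Proposition \ref{prop:bdk}(ii) and \eqref{eq:eulerian} apply. On $\Omega^{y_n}$, set
\[
e_n:=\rho_nW(F_n,m_n),\qquad X_n:=X(F_n,m_n\otimes m_n).
\]
The integral of $e_n$ is the elastic energy, and $\int\rho_n\dd\xi=|\Omega|$. Hence, \eqref{eq:coercivity} bounds $z(\Lambda(m_n\otimes m_n)^{-1}F_n)$ in $L^1$. It follows that $(X_n)$ is bounded in $L^1$ and, if $\kappa>0$, that $(F_n^{-1})$ is bounded in $L^3$. We proceed in three steps.

\smallskip
\textbf{Step 1 (Oscillations of the stray field).} Let $d_n:=P(m_n-m)$ and $b_n:=m_n-m-d_n$. Both sequences converge weakly to zero in $L^2$ and are bounded in $L^4$. Moreover, $\operatorname{curl}d_n=0$ and $\operatorname{div}b_n=0$. Up to a subsequence, $|d_n|^2\wk\eta$ in $L^2(\R^3)$. Expanding the square, we obtain
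\begin{equation}\label{eq:stray}
\liminf_{n\to\infty}\|Pm_n\|_{L^2}^2\ge\|Pm\|_{L^2}^2+\int_{\Omega^y}\eta\dd\xi.
\end{equation}
In the sense of distributions in $\Omega^y$, we have $|m_n-m|^2\to1-|m|^2$ and, by the div-curl lemma, $d_n\cdot b_n\to0$. Since $|m_n-m|^2\ge|d_n|^2+2d_n\cdot b_n$, this yields $0\le\eta\le1-|m|^2$ a.e. in $\Omega^y$. If $\kappa<0$, we replace $\eta$ with zero, which preserves this bound and \eqref{eq:stray}.

\smallskip
\textbf{Step 2 (Averaged strain).} Let $X_0:=X(F,Q_{m,\eta})$ in $\Omega^y$. We claim that
\begin{equation}\label{eq:claim}
w\cdot X_nw\succeq w\cdot X_0w\quad\text{in }\Omega^y,\qquad\text{for every }w\in\R^3.
\end{equation}
If $\kappa<0$, then $w\cdot X_nw=(1+\kappa)^{1/3}\Psi(\rho_nF_nw,m_n)$. As $\Psi$ is a countable supremum of affine functions, the claim follows from \eqref{eq:eulerian} and Lemma \ref{lem:sup}.

Let $\kappa>0$. Set $v_n:=F_n^{-\top}w=\nabla(w\cdot y_n^{-1})$ and $v:=F^{-\top}w$, so that
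\[
(1+\kappa)^{1/3}\,w\cdot X_nw=|v_n|^2+\kappa(v_n\cdot m_n)^2.
\]
Fix a nonnegative $\varphi\in C_c(\Omega^y)$ and an open set $A\subset\subset\Omega^y$ containing its support. For large $n$, the field $v_n$ is curl-free in $A$. By \eqref{eq:eulerian}, $v_n\wk v$ in $L^3(A;\R^3)$. Choose a subsequence which realizes the lower limit of $\int\varphi\,w\cdot X_nw\dd\xi$ and along which
\[
|v_n-v|^2\wk\beta,\qquad (v_n-v)\cdot d_n\wk\sigma\qquad\text{in }L^{3/2}(A).
\]
Passing to the limit in $|v_n-v+td_n|^2\ge0$ for rational $t$, we find $\sigma^2\le\beta\eta$ a.e. in $A$. Now write
\[
v_n\cdot m_n=v_n\cdot m+v\cdot(m_n-m)+(v_n-v)\cdot b_n+(v_n-v)\cdot d_n.
\]
The third term tends to zero by the div-curl lemma. Therefore, $v_n\cdot m_n\wk v\cdot m+\sigma$ in $L^3(A)$. By convexity and \eqref{eq:CS},
\begin{align*}
\lim_{n\to\infty}\int\varphi\big(|v_n|^2+\kappa(v_n\cdot m_n)^2\big)\dd\xi
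&\ge\int\varphi\big(|v|^2+\beta+\kappa(v\cdot m+\sigma)^2\big)\dd\xi\\
&\ge\int\varphi\,v\cdot(I+\kappa Q_{m,\eta})v\dd\xi.
\end{align*}
This proves \eqref{eq:claim}. In particular, $X_0$ is integrable on $\Omega^y$.

\smallskip
\textbf{Step 3 (Conclusion).} Let $G$ be given by Lemma \ref{lem:G} for $\Phi_*$. It is the supremum of countably many supporting affine functions $\Sigma:X+c\rho+c'$. Since $G$ is nondecreasing in $X$, each $\Sigma$ is positive semidefinite, and hence a sum of matrices $w\otimes w$. By \eqref{eq:G1}, we have $e_n\ge G(X_n,\rho_n)$ on $\Omega^{y_n}$. Thus, \eqref{eq:eulerian} and \eqref{eq:claim} give $e_n\succeq\Sigma:X_0+c\rho+c'$ in $\Omega^y$. Lemma \ref{lem:sup} then gives $e_n\succeq G(X_0,\rho)$. The last function is nonnegative by \eqref{eq:G2}, so that
\begin{equation}\label{eq:elastic}
\liminf_{n\to\infty}\int e_n\dd\xi\ge\int_{\Omega^y}G(X_0,\rho)\dd\xi.
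\end{equation}
Again by \eqref{eq:G2}, we have $G(X_0,\rho)+\frac{\mu_0}{2}\eta\ge\rho\,\Wr_*(F,m)$. We conclude by combining \eqref{eq:stray} with \eqref{eq:elastic} and changing variables.
\end{proof}

\subsection{Upper bound}

We first describe the effect of a simple laminate. We say that $s=(m,Q,\eta)\in\K$ \emph{splits} into $s_\pm=(m_\pm,Q_\pm,\eta_\pm)\in\K$ if there exist $\nu\in\Sp$, vectors $a,c\in\R^3$ with $a\cdot\nu=0$, and numbers $t_-<0<t_+$ such that
\begin{gather}
m_\pm=m+t_\pm c,\qquad I+\kappa Q_\pm=S_{t_\pm}(I+\kappa Q)S_{t_\pm}^\top,\label{eq:split1}\\
\theta_-\eta_-+\theta_+\eta_++|t_-t_+|(c\cdot\nu)^2\le\eta.\label{eq:split2}
\end{gather}
Here, $S_t:=I+t\,a\otimes\nu$ and $\theta_\pm:=|t_\mp|/(t_+-t_-)$. A variable taking the values $t_\pm$ with probabilities $\theta_\pm$ has mean zero and variance $|t_-t_+|$. The last term on the left-hand side of \eqref{eq:split2} accounts for the charge on walls with normal $\nu$.

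The triples $(e,e\otimes e,0)$ with $e\in\Sp$ are called \emph{pure} and have order zero. A triple has order at most $k+1$ if it splits into two triples of order at most $k$. Note that every triple splits into two copies of itself, with $a=c=0$.

\begin{lemma}[Lamination]\label{lem:lamination}
Every triple in $\K$ has order at most four.
\end{lemma}

\begin{proof}
For $Q\ge0$ and $t>0$, the inequality $m\otimes m\le tQ$ holds if and only if $m=Qg$ for some $g\in\R^3$ with $g\cdot Qg\le t$. We call $(m,Q,\eta)\in\K$ \emph{tight} if there exists $g$ such that
\[
m=Qg,\qquad g\cdot Qg=1+\kappa\eta.
\]

\textbf{Step 1 (Every triple splits into tight ones).} Let $(m,Q,\eta)\in\K$ and $m=Qg$. Suppose that $g\cdot Qg\ge1$. Then $\eta':=(g\cdot Qg-1)/\kappa$ lies in $[0,\eta]$; for $\kappa<0$, this case forces $\eta'=\eta=0$. So the triple splits, with $a=c=0$, into two copies of the tight triple $(m,Q,\eta')$.

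Suppose that $g\cdot Qg<1$. Choose $g'$ with $c:=Qg'\ne0$, and take $\nu\perp c$ and $a=0$. There exist $t_-<0<t_+$ such that $g_\pm:=g+t_\pm g'$ satisfy $g_\pm\cdot Qg_\pm=1$. As $Q\le I$, we have $|Qg_\pm|\le1$. Hence, the triple splits into the tight triples $(Qg_\pm,Q,0)$.

\smallskip
\textbf{Step 2 (Tight triples of rank one are pure).} If $(m,Q,\eta)$ is tight and $\operatorname{rank}Q=1$, then $Q=e\otimes e$ by \eqref{eq:Qbounds}. Thus, $m=(e\cdot g)e$ and $|m|^2=1+\kappa\eta$. The bound $\eta\le1-|m|^2$ becomes $(1+\kappa)\eta\le0$. So $\eta=0$ and $m=\pm e$.

\smallskip
\textbf{Step 3 (Shearing a tight triple).} Let $(m,Q,\eta)$ be tight, and suppose that the range $V$ of $Q$ has dimension at least two. Set $B:=I+\kappa Q$ and $u:=Bg$. For orthonormal vectors $a,\nu\in V$, to be chosen below, define
\[
Q_t:=\frac{S_tBS_t^\top-I}{\kappa},\qquad g_t:=S_t^{-\top}g=g-t(a\cdot g)\nu,\qquad m_t:=Q_tg_t,\qquad \eta_t:=\frac{g_t\cdot Q_tg_t-1}{\kappa}.
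\]
The first two conditions in \eqref{eq:K} hold for all $t$. Hence, $s_t:=(m_t,Q_t,\eta_t)$ is a tight element of $\K$ as long as $Q_t\ge0$, $\eta_t\ge0$ and $|m_t|^2+\eta_t\le1$.

The matrix $Q_t$ vanishes on $V^\perp$. Let $T$ be the largest open interval containing zero on which $Q_t$ is positive definite on $V$. This interval is bounded, because $0\le Q_t\le I$ on $T$ by \eqref{eq:Qbounds}, while $a\cdot S_tBS_t^\top a\to\infty$ as $|t|\to\infty$. At both endpoints of $T$, the rank of $Q_t$ is smaller than that of $Q$.

Using $S_tu\cdot g_t=u\cdot g$, we compute
\begin{equation}\label{eq:identities}
\kappa m_t=S_tu-g_t,\qquad \kappa^2\eta_t=u\cdot g-|g_t|^2-\kappa,\qquad \kappa^2(|m_t|^2+\eta_t)=|S_tu|^2-u\cdot g-\kappa.
\end{equation}
By the first identity, $m_t=m+tc$ with $\kappa c=(u\cdot\nu)a+(a\cdot g)\nu$. By the second one, $\eta_t+t^2(c\cdot\nu)^2$ is affine in $t$. Consequently, for any $t_-<0<t_+$, the triples $s_{t_\pm}$ satisfy \eqref{eq:split1} and, with equality, \eqref{eq:split2}. It remains to choose $a$, $\nu$ and $t_\pm$.

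If $\eta=0$, we take $a\perp g$, which is possible as $\dim V\ge2$. Then $g_t=g$ and $\eta_t=0$. On $\overline T$ we have $|m_t|^2\le g\cdot Q_tg=1$. We let $t_\pm$ be the endpoints of $T$.

If $\eta>0$, we take $\nu\perp u$. Then $S_tu=u$, so that $|m_t|^2+\eta_t$ is constant by \eqref{eq:identities}. We let $(t_-,t_+)$ be the largest subinterval of $T$ containing zero on which $\eta_t>0$. At each endpoint, either the rank drops or $\eta_t=0$.

In both cases, the triple splits into two tight triples for which the integer $\operatorname{rank}Q+\operatorname{sgn}\eta$ is strictly smaller. This integer lies between one and four. By Step 2, tight triples therefore have order at most three, and Step 1 concludes the proof.
\end{proof}

The next lemma realizes a splitting by diffeomorphisms. Given $t_-<0<t_+$, let $\tau$ be the $1$-periodic function equal to $t_-$ on $[0,\theta_-)$ and to $t_+$ on $[\theta_-,1)$. Set $\tau_j(\xi):=\tau(j\,\xi\cdot\nu)$. Then $\tau_j\to0$ and $\tau_j^2\to|t_-t_+|$ weakly-$*$ in $L^\infty$.

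\begin{lemma}[Volume-preserving shears]\label{lem:shear}
Let $U\subset\R^3$ be open and bounded, and let $\nu\in\Sp$, $a\perp\nu$ and $c\in\R^3$. There exist smooth diffeomorphisms $\psi_j$ of $\R^3$, each equal to the identity outside a compact subset of $U$, such that $\det\nabla\psi_j=1$, $\sup_j\|\nabla\psi_j\|_{L^\infty}<\infty$, $\psi_j\to\mathrm{id}$ uniformly, and
\begin{equation}\label{eq:shear}
\nabla\psi_j-S_{\tau_j\circ\psi_j}\to0\quad\text{in }L^2(U;\R^{3\times3}).
\end{equation}
Moreover,
\begin{equation}\label{eq:projection}
P(\chi_U\tau_jc)-\chi_U\tau_j(c\cdot\nu)\nu\to0\quad\text{in }L^2(\R^3;\R^3).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and $\varphi\in C_c^\infty(U;[0,1])$ with $\|1-\varphi\|_{L^2(U)}<\varepsilon$. Mollifying $\tau$, we find a smooth $1$-periodic function $\Theta$ with $\|\Theta''-\tau\|_{L^2(0,1)}<\varepsilon$ and $\|\Theta''\|_{L^\infty}\le\|\tau\|_{L^\infty}$. The field
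\[
V_j:=(a\otimes\nu-\nu\otimes a)\,\nabla\big(j^{-2}\varphi(\xi)\,\Theta(j\,\xi\cdot\nu)\big)
\]
is divergence-free and compactly supported in $U$. Let $\psi_j$ be its flow at time one, and set $M_j(\xi):=\varphi(\xi)\Theta''(j\,\xi\cdot\nu)\,a\otimes\nu$. With constants depending on $\varepsilon$, we have
\[
V_j=O(j^{-1}),\qquad V_j\cdot\nu=O(j^{-2}),\qquad \nabla V_j=M_j+O(j^{-1}).
\]
Hence, both $\xi$ and $j\,\xi\cdot\nu$ vary by $O(j^{-1})$ along each trajectory up to time one, and so does $M_j$. Since $M_j^2=0$, the linearized flow equation yields $\nabla\psi_j=I+M_j\circ\psi_j+O(j^{-1})$. As $\psi_j$ preserves volume and maps $U$ onto itself, the upper limit of the norms in \eqref{eq:shear} is at most $C\varepsilon$, with $C$ independent of $\varepsilon$. The first claim follows by letting $\varepsilon=\varepsilon_j\to0$ slowly.

For \eqref{eq:projection}, let $\vartheta$ be a periodic primitive of $\tau$ and let $c':=c-(c\cdot\nu)\nu$. The gradient of $j^{-1}\varphi\,\vartheta(j\,\xi\cdot\nu)$ equals $\varphi\tau_j\nu+O(j^{-1})$. Multiplying it by $c'\otimes\nu-\nu\otimes c'$, we obtain a divergence-free field equal to $\varphi\tau_jc'+O(j^{-1})$. This proves \eqref{eq:projection} with $\varphi$ in place of $\chi_U$. We conclude by letting $\varepsilon\to0$.
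\end{proof}

\begin{proposition}[Upper bound]\label{prop:upper}
Assume \eqref{eq:growth}. Then $E''\le E_0$ on $\Q_0$.
\end{proposition}

\begin{proof}
Let $y\in\Y$ satisfy $\int_\Omega\Phi(\nabla y)\dd x<\infty$, and let $s=(m,Q,\eta)\colon\Omega^y\to\K$ be measurable. Define
\[
\I(y,s):=\int_\Omega\Phi\big(\Lambda(Q\circ y)^{-1}\nabla y\big)\dd x+\frac{\mu_0}{2}\Big(\int_{\Omega^y}\eta\dd\xi+\|Pm\|_{L^2}^2\Big).
\]
We will show that, for all such $y$ and $s$,
\begin{equation}\label{eq:goal}
E''(y,m)\le\I(y,s).
\end{equation}
This suffices. Indeed, if $E_0(y,m)<\infty$, then $\Phi(\nabla y)$ is integrable by \eqref{eq:growth}. Since $\K$ is compact and $\Phi$ is continuous, the measurable maximum theorem \cite[Theorem 18.19]{ab} provides a measurable choice of minimizers $(Q,\eta)$ in \eqref{eq:Wrel} at the points $(\nabla y\circ y^{-1},m)$. For this choice, $\I(y,s)=E_0(y,m)$.

\smallskip
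\textbf{Step 1 (Reduction).} By \eqref{eq:growth}, the Lusin property $(N^{-1})$ and dominated convergence, $\I(y,\cdot)$ is continuous under almost everywhere convergence. As $E''$ is lower semicontinuous, \eqref{eq:goal} is stable under such limits of $s$. We may thus assume that $s$ takes finitely many values. By Lemma \ref{lem:lamination}, we can argue by induction on their maximal order, simultaneously for all $y$.

\smallskip
\textbf{Step 2 (Pure triples).} Suppose that all the values of $s$ are pure. Project stereographically from a point of $\Sp$ which is not a value of $m$, and mollify. This gives maps $m_j\in C^\infty(\R^3;\Sp)$ converging to $m$ a.e. in $\Omega^y$. Their restrictions to $\Omega^y$ define states in $\Q$, and
\[
E''(y,m_j)\le\lim_{n\to\infty}E_{\alpha_n}(y,m_j)=\I\big(y,(m_j,m_j\otimes m_j,0)\big).
\]
Hence, \eqref{eq:goal} follows from Step 1.

\smallskip
\textbf{Step 3 (Induction).} Suppose that the values $s^i=(m^i,Q^i,\eta^i)$ of $s$ have order at most $k+1$. We approximate $s$ by maps with values in the same finite set which are constant on the cubes of a grid. By Step 1, we may then assume that $s=s^i$ on $U_i$, where the $U_i\subset\Omega^y$ are finitely many disjoint open sets covering $\Omega^y$ up to a null set.

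Split each $s^i$ into triples $s^i_\pm$ of order at most $k$, with parameters $\nu^i,a^i,c^i,t^i_\pm$. Apply Lemma \ref{lem:shear} in each $U_i$, and let $\psi_j$ be the composition of the resulting diffeomorphisms. Set
\[
y_j:=\psi_j\circ y,\qquad s_j=(m_j,Q_j,\eta_j):=s^i_\pm\quad\text{on }U_i\cap\{\tau^i_j=t^i_\pm\}.
\]
The map $\psi_j$ is a diffeomorphism which fixes every point outside $\Omega^y$, including those of $y(\partial\Omega)$. Therefore, $y_j\in\Y$ and $\Omega^{y_j}=\Omega^y$. Also, $\Phi(\nabla y_j)$ is integrable by \eqref{eq:growth}. Since $m_j=m+\sum_i\chi_{U_i}\tau^i_jc^i$, we have $(y_j,m_j)\to(y,m)$ in $\Q_0$. We pass to a subsequence along which \eqref{eq:shear} holds almost everywhere. The induction hypothesis and lower semicontinuity give
\begin{equation}\label{eq:induction}
E''(y,m)\le\liminf_{j\to\infty}\I(y_j,s_j).
\end{equation}

Consider the elastic term. By \eqref{eq:split1}, the matrices $\Lambda(Q^i_\pm)^{-1}S^i_{t^i_\pm}\Lambda(Q^i)$ are rotations. Let $y(x)\in U_i$ and $t:=\tau_j^i(y_j(x))$. By frame-indifference, at the point $x$ we have
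\[
\Phi\big(\Lambda(Q_j\circ y_j)^{-1}\nabla y_j\big)=\Phi\big(\Lambda(Q^i)^{-1}\,(S^i_t)^{-1}(\nabla\psi_j\circ y)\,\nabla y\big).
\]
The matrices $(S^i_t)^{-1}(\nabla\psi_j\circ y)$ are uniformly bounded, have determinant one, and converge to $I$ almost everywhere. By \eqref{eq:growth} and dominated convergence, the elastic term of $\I(y_j,s_j)$ converges to that of $\I(y,s)$.

For the other terms, \eqref{eq:projection} and the weak-$*$ limits of $\tau_j^i$ and $(\tau_j^i)^2$ yield
\[
\int_{\Omega^y}\eta_j\dd\xi+\|Pm_j\|_{L^2}^2\ \to\ \|Pm\|_{L^2}^2+\sum_i|U_i|\Big(\theta^i_-\eta^i_-+\theta^i_+\eta^i_++|t^i_-t^i_+|(c^i\cdot\nu^i)^2\Big).
\]
By \eqref{eq:split2}, the sum is at most $\int_{\Omega^y}\eta\dd\xi$. Together with \eqref{eq:induction}, this proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider a sequence with bounded energies. By \eqref{eq:coercivity} and Proposition \ref{prop:bdk}, up to a subsequence, $y_n\to y$ uniformly with $y\in\Y$, and $m_n\to m$ weakly-$*$ with $|m|\le1$. By uniform convergence, $m=0$ a.e. outside $y(\overline\Omega)$, and hence a.e. outside $\Omega^y$. This proves compactness. Proposition \ref{prop:lower} with $\Phi_*=\Phi$ and Proposition \ref{prop:upper} give $E_0\le E'\le E''\le E_0$.
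\end{proof}

\begin{remark}[Zero exchange and incompressibility]\label{rem:variants}
Proposition \ref{prop:lower} uses no regularity of $m_n$. Hence, $E_0$ is also the lower semicontinuous envelope of the energy without exchange term, defined for measurable magnetizations of unit length. Furthermore, the construction in Proposition \ref{prop:upper} never changes $\det\nabla y$. Theorem \ref{thm:main} therefore remains true, with the same proof, if the constraint $\det\nabla y=1$ is added to the definition of $\Y$.
\end{remark}

\section{General elastic laws}\label{sec:general}

\subsection{Moderate elastic strains and the constrained theory}

In this section, we keep \eqref{eq:coercivity}--\eqref{eq:growth} and replace convexity with the following condition.

\smallskip
\noindent\textbf{(natural state)} The law $\Phi$ is of class $C^2$ near $I$, and
\begin{equation}\label{eq:natural}
\{\Phi=0\}=SO(3),\qquad D^2\Phi(I)\text{ is positive definite on symmetric matrices}.
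\end{equation}

\begin{theorem}[Moderate elastic strains]\label{thm:local}
Assume \eqref{eq:coercivity}, \eqref{eq:growth} and \eqref{eq:natural}. There exists $\delta>0$, depending only on $\Phi$ and on the sign of $\kappa$, such that $E'(y,m)=E''(y,m)=E_0(y,m)$ for every $(y,m)\in\Q_0$ satisfying
\[
\Wr(\nabla y,m\circ y)<\delta\det\nabla y\quad\text{a.e. in }\Omega.
\]
\end{theorem}

The condition restricts only the relaxed energy density of the limiting state. The spontaneous strains, the rotations and the approximating sequences are arbitrary.

For $k>0$, let $E_k'$ and $E_k''$ be the lower and the upper $\Gamma$-limit corresponding to the law $k\Phi$.

\begin{theorem}[Constrained theory]\label{thm:constrained}
Assume \eqref{eq:coercivity}, \eqref{eq:growth} and \eqref{eq:natural}, and let $W_\infty$ be the density in Theorem \ref{thm:intro2}. Then, for every $(y,m)\in\Q_0$,
\[
\lim_{k\to\infty}E_k'(y,m)=\lim_{k\to\infty}E_k''(y,m)=\int_\Omega W_\infty(\nabla y,m\circ y)\dd x+\frac{\mu_0}{2}\int_{\R^3}|\nabla\zeta_m|^2\dd\xi.
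\]
\end{theorem}

These are increasing limits of lower semicontinuous functionals, and hence also $\Gamma$-limits. By comparison, the conclusion extends to any continuous density lying between two positive multiples of $W$, whether or not it has the form \eqref{eq:W}. Both theorems rest on the next lemma.

\begin{lemma}[Matching minorant]\label{lem:matching}
Assume \eqref{eq:coercivity} and \eqref{eq:natural}. There exist $\delta>0$ and a function $\Phi_*$ of the form \eqref{eq:convexity}, with $0\le\Phi_*\le\Phi$, such that
\begin{equation}\label{eq:matching}
\Phi_*(F)=\Phi(F)\qquad\text{whenever }\Phi_*(F)<\delta\det F.
\end{equation}
\end{lemma}

\begin{proof}
The map $(\lambda_1,\lambda_2,\lambda_3)\mapsto z$ is linear and invertible in logarithmic variables. Hence, $f(z(F)):=\Phi(F)/\det F$ defines a symmetric function $f$ on $(0,\infty)^3$. It is of class $C^2$ near $\mathbf 1:=(1,1,1)$, with $f(\mathbf 1)=0$, $Df(\mathbf 1)=0$ and $D^2f(\mathbf 1)>0$. Let $B_r$ be the closed ball of radius $r$ centered at $\mathbf 1$. Fix $R<1/2$ such that $f$ is of class $C^2$ and uniformly convex on $B_R$.

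By \eqref{eq:coercivity}, the sublevel sets of $\Phi$ are compact in $\Rp$. So $\Phi(F)$ is bounded below by a positive constant for $z(F)\notin B_R$. Since $p>3$, we also have $\Phi(F)\ge cJ(1+|z(F)|)-C$ with $c>0$. Combining the two bounds, we find $c_1>0$ such that $f(z)\ge c_1(1+|z|)$ outside $B_R$.

Let $T_uf(z):=f(u)+Df(u)\cdot(z-u)$, and define $T_u\varrho$ likewise. Choose $r\le R/2$ so small that $T_uf(z)\le\frac{c_1}{2}(1+|z|)$ for all $u\in B_r$ and all $z$. Recall that $\varrho$ is smooth, positive and concave. Uniformly for $u\in B_r$, we then have
\[
\begin{aligned}
f-T_uf&\ge c|z-u|^2, & 0\le T_u\varrho-\varrho&\le C|z-u|^2 &&\text{on }B_R,\\
f-T_uf&\ge c(1+|z|), & 0\le T_u\varrho-\varrho&\le C(1+|z|) &&\text{outside }B_R.
\end{aligned}
\]
Thus, there exists $\varepsilon>0$ such that
\begin{equation}\label{eq:tangent}
0\le\varepsilon(T_u\varrho-\varrho)\le f-T_uf\quad\text{on }(0,\infty)^3,\qquad\text{for all }u\in B_r.
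\end{equation}
Keeping $\varepsilon$ fixed, we decrease $r$ so that $Df(u)+\varepsilon D\varrho(u)$ has positive components for $u\in B_r$. The function
\[
\widehat\Phi_*(z,\rho):=\max_{u\in B_r}\big\{T_uf(z)+\varepsilon T_u\varrho(z)\big\}-\varepsilon\rho
\]
is convex, and it is symmetric and nondecreasing in $z$. We define $\Phi_*$ from it by \eqref{eq:convexity}. By \eqref{eq:tangent},
\[
f_1(z):=\max_{u\in B_r}T_uf(z)\le\widehat\Phi_*(z,\varrho(z))\le f(z).
\]
The function $f_1$ is convex, nonnegative and equal to $f$ on $B_r$. In particular, $f_1\ge\delta:=\min_{\partial B_r}f>0$ outside $B_r$. This gives $0\le\Phi_*\le\Phi$ and \eqref{eq:matching}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\Phi_*$ and $\delta$ be given by Lemma \ref{lem:matching}. Applying \eqref{eq:matching} to $\Lambda(Q)^{-1}F$, where $(Q,\eta)$ is optimal for $\Wr_*(F,m)$, we obtain
\begin{equation}\label{eq:matching2}
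\Wr_*(F,m)=\Wr(F,m)\qquad\text{whenever }\Wr_*(F,m)<\delta\det F.
\end{equation}
Since $\Wr_*\le\Wr$, the assumption implies $E_*(y,m)=E_0(y,m)$. By Propositions \ref{prop:lower} and \ref{prop:upper}, we have $E_*\le E'\le E''\le E_0$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constrained}]
By Propositions \ref{prop:lower} and \ref{prop:upper}, both $E_k'$ and $E_k''$ lie between the functionals \eqref{eq:E0} associated with $k\Phi_*$ and $k\Phi$. The functions $\Phi_*$ and $\Phi$ are continuous and, by \eqref{eq:matching}, vanish exactly on $SO(3)$. Moreover, for $\det\Lambda(Q)=1$, we have $\Lambda(Q)^{-1}F\in SO(3)$ if and only if $\det F=1$ and $Q=Q_F$. As $\K$ is compact, both relaxed densities increase, as $k\to\infty$, to
\[
\frac{\mu_0}{2}\min\big\{\eta\in[0,1-|m|^2]:\ m\otimes m\le(1+\kappa\eta)Q_F\big\}
\]
if $\det F=1$, and to $+\infty$ otherwise. Here, $\min\emptyset=+\infty$.

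For $\kappa<0$, the set in braces is nonempty if and only if it contains zero. For $\kappa>0$, it is nonempty if and only if it contains $1-|m|^2$, and then its least element is $\kappa^{-1}(m\cdot Q_F^{-1}m-1)_+$. So the limit is $W_\infty$, and we conclude by monotone convergence.
\end{proof}

\begin{remark}[Charges cannot be avoided]
Suppose that $0<W_\infty(\nabla y,m\circ y)<\infty$ on a set of positive measure. Then no sequence of microscopic states converging to $(y,m)$ can have both vanishing elastic energy and stray fields converging strongly in $L^2$. Indeed, strong convergence gives $\eta=0$ in the proof of Proposition \ref{prop:lower}. By \eqref{eq:G2}, the right-hand side of \eqref{eq:elastic} is then positive.
\end{remark}

\begin{remark}[Failure at large elastic strains]\label{rem:fail}
The threshold in Theorem \ref{thm:local} cannot be removed, even for polyconvex laws. Take $p=12$ and $\Phi(F)=|F|^2+\varepsilon|F|^{12}+aJ^{-4}-b$, where $a=\frac12+3^6\varepsilon$ and $b$ is such that $\Phi(I)=0$. This law satisfies \eqref{eq:coercivity}, \eqref{eq:growth} and \eqref{eq:natural}. We have $\Phi(F)\ge\phi(J):=\Phi(J^{1/3}I)$. For $F$ near $2I$, the matrix $Q_{J^{-1/3}F}$ is positive definite, so that $\Wr(F,0)=\phi(\det F)$. For small $\varepsilon$ we have $\phi''(8)<0$, and the Legendre-Hadamard condition fails at $2I$. Thus, for $\overline y(x)=2x$, the functional $E_0$ is not lower semicontinuous and cannot be the $\Gamma$-limit.
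\end{remark}

\subsection{Clamped ellipsoids}

We conclude with a large-strain counterpart of the finite-dimensional reduction in \cite{dj}, for clamped bodies. Let $\Gamma=\partial\Omega$ and $\overline y(x)=Ax$, where $A\in\Rp$ and $\omega:=A\Omega$ is an ellipsoid. Since the degree depends only on boundary values, $\Omega^y=\omega$ for all $y\in\Y$. We denote averages over $\omega$ by $\langle\cdot\rangle$.

It is classical that $P(\chi_\omega\overline m)=N\overline m$ in $\omega$ for constant $\overline m$, where $N$ is the constant demagnetizing matrix of $\omega$. For a ball, $N=I/3$. Given a uniform applied field $h\in\R^3$, we set
\[
\mathcal E_\alpha(y,m):=\frac{E_\alpha(y,m)}{|\omega|}-h\cdot\langle m\rangle,\qquad
\mathcal E(\overline m):=\frac{\Wr(A,\overline m)}{\det A}+\frac{\mu_0}{2}N\overline m\cdot\overline m-h\cdot\overline m\quad\text{for }|\overline m|\le1.
\]

\begin{proposition}[Finite-dimensional reduction]\label{prop:ellipsoid}
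Assume \eqref{eq:coercivity}--\eqref{eq:growth}. Suppose either that \eqref{eq:convexity} holds, or that \eqref{eq:natural} holds and $\min\mathcal E+|h|<\delta$, with $\delta$ as in Lemma \ref{lem:matching}. Then $\inf\mathcal E_\alpha\to\min\mathcal E$ as $\alpha\to0^+$. The averages $\langle m_\alpha\rangle$ of almost minimizers of $\mathcal E_\alpha$ accumulate only at minimizers of $\mathcal E$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:upper}, applied to $y=\overline y$ and to constant magnetizations, gives $\limsup_{\alpha\to0^+}\inf\mathcal E_\alpha\le\min\mathcal E$.

Let $\Phi_*:=\Phi$ in the first case, and let $\Phi_*$ be given by Lemma \ref{lem:matching} in the second. Define $\mathcal E_*\le\mathcal E$ by using $\Wr_*$ in place of $\Wr$. These two lower semicontinuous functions have the same minimum and the same minimizers. Indeed, in the second case $\mathcal E_*(\overline m)\le\min\mathcal E$ implies $\Wr_*(A,\overline m)<\delta\det A$, so that \eqref{eq:matching2} applies. It thus suffices to prove that
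\begin{equation}\label{eq:ellipsoid}
\mathcal E_\alpha(y,m)\ge\mathcal E_*(\langle m\rangle)
\end{equation}
for every $(y,m)\in\Q$ of finite energy.

Set $\overline m:=\langle m\rangle$, $d:=P(\chi_\omega(m-\overline m))$ and $\eta:=\|d\|_{L^2}^2/|\omega|$. Then $\eta\le\langle|m-\overline m|^2\rangle=1-|\overline m|^2$. As $P(\chi_\omega\overline m)$ is constant in $\omega$, it is orthogonal to $d$. Hence,
\begin{equation}\label{eq:ellipsoid2}
\|Pm\|_{L^2}^2\ge|\omega|\,(N\overline m\cdot\overline m+\eta).
\end{equation}
If $\kappa<0$, we replace $\eta$ with zero. Let $F:=\nabla y\circ y^{-1}$ and $\rho:=1/\det F$. By the boundary condition, $\langle\rho\rangle=1/\det A$ and $\langle\rho F\rangle=A/\det A$. We claim that
\begin{equation}\label{eq:ellipsoid3}
\langle X(F,m\otimes m)\rangle\ge X(A,Q_{\overline m,\eta}).
\end{equation}
For $\kappa<0$, this is the Jensen inequality for the function \eqref{eq:Psi}.

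For $\kappa>0$, extend $y$ by $x\mapsto Ax$ to a ball containing $\overline\Omega$. The extension is almost everywhere injective, since $y(\overline\Omega)=\overline\omega$, and so Proposition \ref{prop:bdk}(i) applies to it. Fix $w\in\R^3$ and set $v:=F^{-\top}w$ and $\overline v:=A^{-\top}w$. Then $\chi_\omega(v-\overline v)$ is the gradient of the compactly supported function $w\cdot(y^{-1}(\xi)-A^{-1}\xi)$, and it belongs to $L^3$ by \eqref{eq:coercivity}. Therefore, $\langle v\rangle=\overline v$ and
\[
\sigma:=\langle(v-\overline v)\cdot(m-\overline m)\rangle=\langle(v-\overline v)\cdot d\rangle.
\]
In particular, $\sigma^2\le\beta\eta$ with $\beta:=\langle|v-\overline v|^2\rangle$. By the Jensen inequality and \eqref{eq:CS},
\[
\langle|v|^2+\kappa(v\cdot m)^2\rangle\ge|\overline v|^2+\beta+\kappa(\overline v\cdot\overline m+\sigma)^2\ge\overline v\cdot(I+\kappa Q_{\overline m,\eta})\overline v,
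\]
which proves \eqref{eq:ellipsoid3}.

Let $G$ be given by Lemma \ref{lem:G} for $\Phi_*$. By \eqref{eq:G1}, the Jensen inequality and \eqref{eq:ellipsoid3}, we have $\langle\rho\,W(F,m)\rangle\ge G(X(A,Q_{\overline m,\eta}),1/\det A)$. Together with \eqref{eq:G2} and \eqref{eq:ellipsoid2}, this gives \eqref{eq:ellipsoid}.
\end{proof}

\begin{example}[Magnetization curve of a clamped ball]\label{ex:ball}
Let $\Omega$ be a ball, let $A=I$, and consider the law $k\Phi$ with $\Phi$ as in Theorem \ref{thm:constrained}. By \eqref{eq:QF}, we have $Q_I=qI$, where $q:=((1+\kappa)^{1/3}-1)/\kappa>0$. In particular, $\min\mathcal E\le\mathcal E(0)=0$, and Proposition \ref{prop:ellipsoid} applies as soon as $k\delta>|h|$. As $k\to\infty$, the function $\mathcal E$ increases to
\[
W_\infty(I,\overline m)+\frac{\mu_0}{6}|\overline m|^2-h\cdot\overline m,
\]
which has a unique minimizer $\overline m$, parallel to $h$. Letting first $\alpha\to0^+$ and then $k\to\infty$, the average magnetizations of almost minimizers converge to $\overline m$. With $H:=|h|/\mu_0$, a one-dimensional minimization gives
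\[
|\overline m|=\begin{cases}
\min\{3H,\ \sqrt q\}&\text{if }\kappa<0,\\[1mm]
\min\Big\{3H,\ \max\Big\{\sqrt q,\ \dfrac{3\kappa q}{3+\kappa q}\,H\Big\},\ (1+\kappa)^{1/3}\sqrt q\Big\}&\text{if }\kappa>0.
\end{cases}
\]
For negative magnetostriction, the magnetization grows linearly and then stops at $\sqrt q$. For positive magnetostriction, this plateau ends at a finite field. Beyond it, charged domain walls form and the magnetization grows again, by the factor $(1+\kappa)^{1/3}$.
\end{example}

\end{document}
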